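# A short proof that Guderley's similarity flows are weak solutions of the Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Tsikkou proved that converging–diverging similarity shock flows in dimension $n=2,3$ are weak solutions of the compressible Euler system, through the collapse, when the similarity exponent satisfies $1<\lambda<1+n/2$. We give a short proof that uses no asymptotic analysis of the similarity ODEs. Scaling gives algebraic formulas for the mass and energy in a ball, and the theorem follows from these formulas. We also show that their hypothesis on the limit of the profile at the centre can be dropped.

## 1. The theorem

Let $\gamma>1$ and $m=n-1$. Consider an ideal gas with density $\rho$, radial velocity $u$ and sound speed $c$, and put
$$e=\frac{c^2}{\gamma(\gamma-1)},\qquad p=(\gamma-1)\rho e,\qquad E=\rho e+\tfrac12\rho u^2 .$$
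The radial Euler system on $Q=\mathbb R_t\times(0,\infty)_r$ consists of three laws of the form
$$w_t+f_r=g. \tag{1}$$

| law | $w$ | $f$ | $g$ |
|---|---|---|---|
| mass | $r^m\rho$ | $r^m\rho u$ | $0$ |
| momentum | $r^m\rho u$ | $r^m(\rho u^2+p)$ | $mr^{m-1}p$ |
| energy | $r^mE$ | $r^m(E+p)u$ | $0$ |

A *similarity shock flow* has the form
$$x=\frac t{r^\lambda},\qquad \rho=R(x),\qquad u=-\frac{r^{1-\lambda}}{\lambda}\frac{V(x)}x,\qquad c=-\frac{r^{1-\lambda}}{\lambda}\frac{C(x)}x. \tag{2}$$
We use only the following defining properties of the flows in [JT1, §§3–4].

- **(S1)** $R,V,C$ are $C^1$ outside a finite set $X\subset\mathbb R$ and have finite one-sided limits on $X$. The laws (1) hold classically where $x\notin X$.
- **(S2)** On each curve $x=x_0\in X\setminus\{0\}$, whose speed is $r/(\lambda t)$, the Rankine–Hugoniot conditions $r[w]=\lambda t[f]$ hold. At $x=0$, $R$ does not jump.
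- **(S3)** $(R,V,C)=(1,0,0)$ for $x<-1$.

In [JT1], one can take $X$ to consist of the incoming shock $-1$, a sonic point, $0$, and the reflected shock $B>0$. The hypotheses of their theorem are:

- **(P1)** $1+V$ is bounded above and below on $\mathbb R$ by positive constants.
- **(P2)** The limits $\ell=\lim_{x\to0}V/x$ and $L=\lim_{x\to0}C/x$ exist, and $-\infty<L<0<\ell<\infty$.
- **(P3)** $(V,C)\to(V_0,-\infty)$ as $x\to+\infty$, where $V_0=-\dfrac{2(\lambda-1)}{n\gamma}$.

The limits in (P2) define (2) at $t=0$. The matching of $R$ at $0$ in (S2) is built into the construction in [JT1]. There $R$ is recovered on all of $(-1,B)$ from $R^{q+1-\gamma}(C/x)^2(1+V)^q=\text{const}$, with $q=2(\lambda-1)/n$, and the last two factors tend to $L^2\neq0$ and $1$ as $x\to0$. We make no other use of this relation.

**Theorem 1** (Jenssen–Tsikkou [JT1, Theorem 6.2 and Proposition 5.1]). *Let $n\in\{2,3\}$ and $1<\lambda<1+n/2$. A similarity shock flow satisfying (P1)–(P3) is a radial weak solution, in the following sense.*

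*(i) $\rho>0$ and $e\ge0$ almost everywhere.*

*(ii) For every $A>0$, the functions $\rho$, $\rho u$, $E$ belong to $C\big(\mathbb R;L^1((0,A),r^m\,dr)\big)$.*

*(iii) For all $A,T>0$, the functions $\rho u^2$, $p$, $(E+p)u$ belong to $L^1\big((-T,T)\times(0,A),\,r^m\,dr\,dt\big)$.*

*(iv) Each of the three laws satisfies*
$$\iint_Q(w\psi_t+f\psi_r+g\psi)\,dr\,dt=0$$
*for all $\psi\in C^1_c(\mathbb R\times[0,\infty))$. For the momentum law, and only for it, we require $\psi(t,0)\equiv0$.*

*Moreover, with $r=|z|$, the triple $(\rho,\,uz/|z|,\,e)$ is a weak solution of the Euler system on $\mathbb R\times\mathbb R^n$.*

## 2. Previous work and what is new

These flows go back to Guderley [G] and were studied in detail by Lazarus [L]. Jang, Liu and Schrecker [JLS1, JLS2] constructed them rigorously for $1<\gamma\le3$. Theorem 1 takes the profile as given. Its content is that the singularities on $r=0$ are integrable and create no mass, momentum or energy.

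The proof in [JT1, §6] has four parts.

1. The similarity ODEs are linearised at the saddle $(V_0,-\infty)$. With the entropy integral, this gives power laws for $C$, $R$ and $R(C/x)^2$ as $x\to\infty$.
2. Mass, momentum, kinetic energy and internal energy are written as integrals in $x$. Each is treated at $t=0$ by L'Hôpital's rule.
3. Two families of space-time integrals are computed in similarity variables.
4. The three fluxes through $r=\delta$ are estimated using part 1.

Weak solutions through collapse have since been obtained for other self-similar flows by Jenssen and Tsikkou [JT2], and by Chen, Cialdea, Shkoller and Vicol [CCSV]. Both papers also determine the power-law behaviour of the profiles at the centre. Once the pointwise bounds of part 1 are known, parts 2 and 3 can be shortened by dominated convergence. I know of no earlier proof of Theorem 1 that avoids part 1.

**What is new.** The proof below needs no growth rate or pointwise bound for the density, pressure or temperature at the centre. It never uses the ODEs for $V$ and $C$, and it computes no integral in similarity variables. All this is replaced by two identities:
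$$\int_0^r\rho\,s^m\,ds=\frac{r^n\rho\,(1+V)}{n},\qquad \int_0^rE\,s^m\,ds=\frac{r^n\big(E+(E+p)V\big)}{n+2-2\lambda}. \tag{3}$$

Algebraic integrals of this kind are classical; see Sedov [Se, Chapter IV], and Shu [Sh] for the mass formula in gravitational collapse. The point here is that a sign argument proves (3), including finiteness of the integrals and the absence of a constant of integration, and that (3) gives the whole theorem. I keep two devices from [JT1]: removing the region $r<\delta$, and averaging test functions over spheres, which they take from Hoff [H].

Section 3 is the complete proof. Section 4, which is not needed for Theorem 1, removes (P3) and allows vacuum and general density exponents.

## 3. Proof of Theorem 1

The letter $K$ denotes positive constants. By (S1), (S2) and (P2), the functions $\rho,u,e$ are locally bounded on $Q$. They are continuous, also across $t=0$, except on the curves in (S2). By (2),
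$$\lambda t\,u=-rV. \tag{4}$$

### Step 1. Scaling gives a potential

Let $(w,f)$ be the mass pair and $d=n$, or the energy pair and $d=n+2-2\lambda$. In both cases $d>0$. Define
$$\Phi=\frac{rw-\lambda tf}{d}.$$
By (4), the two functions $\Phi$ are the right-hand sides of (3).

Under $(t,r)\mapsto(s^\lambda t,sr)$, the functions $w$ and $f$ are homogeneous of degrees $d-1$ and $d-\lambda$. So, where $x\notin X$,
$$\lambda tw_t+rw_r=(d-1)w,\qquad \lambda tf_t+rf_r=(d-\lambda)f.$$
Substituting $w_t=-f_r$, we get $(rw-\lambda tf)_r=d\cdot w$ and $(rw-\lambda tf)_t=-d\cdot f$. That is,
$$\Phi_r=w,\qquad \Phi_t=-f. \tag{5}$$
The Rankine–Hugoniot condition says exactly that $\Phi$ does not jump. Hence $\Phi$ is locally Lipschitz on $Q$. By continuity of $w$ and $f$, (5) also holds on $t=0$.

### Step 2. Positivity

For the mass potential, (5) gives
$$\Phi_t=-\frac{nu}{r(1+V)}\,\Phi .$$
For fixed $r$ this is a linear ODE in $t$, whose coefficient is locally bounded by (P1). By (S3), $\Phi>0$ for $t<-r^\lambda$, so $\Phi>0$ for all $t$. Thus $\rho>0$. Since $e\ge0$ by definition, (i) holds, and
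$$|\rho u|\le\rho+E,\qquad \rho u^2\le2E,\qquad 0\le p\le(\gamma-1)E. \tag{6}$$

### Step 3. The potentials vanish at the centre

By (6), both pairs satisfy $f=\theta uw$ for a function $\theta$ with values in $[1,\gamma]$. So (4) gives
$$\Phi=\frac{1+\theta V}{d}\,rw. \tag{7}$$

Fix $t$. For all small $r$ we have $V>-1/\gamma$. Indeed, if $t\le0$, then $V=0$ for small $r$. If $t>0$, then $V\to V_0$ as $r\downarrow0$, and $V_0>-1/\gamma$ is precisely the assumption $\lambda<1+n/2$. Since $V$ is bounded, (7) yields
$$0\le\Phi\le Krw\qquad\text{for small }r.$$

As $\Phi_r=w\ge0$, the function $\Phi(t,r)$ decreases to a limit $a\ge0$ as $r\downarrow0$. In particular, $w(t,\cdot)$ is integrable near $0$. But $w\ge a/(Kr)$ near $0$, so $a=0$. Therefore
$$\Phi(t,r)=\int_0^rw(t,s)\,ds\qquad\text{for every }(t,r)\in Q, \tag{8}$$
which is (3).

### Step 4. Continuity and integrability

Put $N(t,r)=\int_0^r(\rho+E)(t,s)\,s^m\,ds$. By (8), $N$ is the sum of the two potentials. So it is continuous on $Q$, and $N(t,0+)=0$ for each $t$.

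Let $h$ be $\rho$, $\rho u$ or $E$, so that $|h|\le\rho+E$. For $0<\delta<A$, bounded convergence shows that $h(t,\cdot)\to h(t_0,\cdot)$ in $L^1(\delta,A)$ as $t\to t_0$. Hence
$$\limsup_{t\to t_0}\int_0^A|h(t,r)-h(t_0,r)|\,r^m\,dr\le2N(t_0,\delta).$$
Letting $\delta\downarrow0$ proves (ii).

By (6), this also gives (iii) for $\rho u^2$ and $p$. For the energy flux, (P1) and (P2) give $|V(x)|\le K\min(1,|x|)\le K|x|^{1/\lambda}$. So $|u|\le K|t|^{1/\lambda-1}$ by (4), and
$$\int_0^A(E+p)|u|\,r^m\,dr\le K|t|^{1/\lambda-1}N(t,A).$$
The right-hand side is locally integrable in $t$. This proves (iii).

### Step 5. The weak form

Fix one of the three laws and a test function $\psi$ as in (iv), supported in $|t|<T$. For the momentum law we have $|\psi|\le Kr$, so $|g\psi|\le Kr^mp$. By Step 4, the integrand in (iv) is therefore integrable in all three cases. Let $J(\delta)$ be its integral over $r>\delta$. The limit $J(0+)$ exists, and we must show that it is zero.

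Apply the divergence theorem to the field $(w\psi,f\psi)$ on each smooth piece of $\{r>\delta\}$. On each piece the field is continuous up to the boundary, and by (1) its divergence is the integrand in (iv), which is bounded there. The interior boundary terms cancel by (S2) and by continuity across $t=0$. This leaves
$$J(\delta)=-\int_{\mathbb R}(f\psi)(t,\delta)\,dt .$$

*Mass and energy.* Since $f=-\Phi_t$, integration by parts gives
$$J(\delta)=-\int_{\mathbb R}(\Phi\psi_t)(t,\delta)\,dt .$$
By (8), $\Phi(t,\delta)\to0$ as $\delta\downarrow0$, and $0\le\Phi(t,\delta)\le\Phi(t,1)$ for $\delta\le1$. Dominated convergence gives $J(0+)=0$.

*Momentum.* By (6) and $|\psi|\le Kr$,
$$\int_0^1\frac{|J(\delta)|}{\delta}\,d\delta\le K\int_{-T}^TN(t,1)\,dt<\infty .$$
This forces $J(0+)=0$, and (iv) is proved.

### Step 6. Passage to $\mathbb R^n$

Properties (i)–(iii) transfer to $\mathbb R^n$ by polar coordinates. Let $\varphi\in C_c^1(\mathbb R\times\mathbb R^n)$ and $\vec u=uz/|z|$. For mass and energy, take $\psi(t,r)=\int_{|y|=1}\varphi(t,ry)\,dS_y$. Then (iv) reads
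$$\iint\big(\rho\varphi_t+\rho\vec u\cdot\nabla\varphi\big)\,dz\,dt=0,\qquad \iint\big(E\varphi_t+(E+p)\vec u\cdot\nabla\varphi\big)\,dz\,dt=0 .$$

For momentum, take $\psi(t,r)=\int_{|y|=1}y_i\,\varphi(t,ry)\,dS_y$, which vanishes at $r=0$. The divergence theorem gives $r^m\psi=\int_{|z|<r}\varphi_{z_i}\,dz$, so $\psi_r+m\psi/r=\int_{|y|=1}\varphi_{z_i}(t,ry)\,dS_y$. Then (iv) reads
$$\iint\big(\rho u_i\varphi_t+\rho u_i\,\vec u\cdot\nabla\varphi+p\,\varphi_{z_i}\big)\,dz\,dt=0 .\qquad\blacksquare$$

## 4. Hypothesis (P3) is unnecessary

We used (P3) only to bound the energy potential from below near $r=0$. The momentum equation can do this instead.

**Theorem 2.** *Let $n\ge2$, $\lambda>1$ and $\kappa\in\mathbb R$. In (2), replace the density by $\rho=r^\kappa R(x)$, with $R\ge0$. Assume (S1) and (S2). Assume also that $V$ is bounded, that $V\ge-1$, and that $V/x$ and $C/x$ have finite limits $\ell$ and $L$ at $0$. If*
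$$\lambda<1+\frac{n+\kappa}2, \tag{9}$$
*then (ii)–(iv) hold, as do their counterparts on $\mathbb R\times\mathbb R^n$. Conversely, if $R(0)(\ell^2+L^2)>0$, then (ii) implies (9).*

The necessity of (9) is known; see condition (III) in [JT2, §3].

*Proof.* At $t=0$, the function $r^mE$ is a constant multiple of $r^{n+\kappa+1-2\lambda}$. The constant is positive if $R(0)(\ell^2+L^2)>0$. This gives the converse.

Now assume (9). Step 1 holds with $d=n+\kappa$ for mass and $d=n+\kappa+2-2\lambda$ for energy, and both numbers are positive. Since $R\ge0$, (6) and (7) hold. Once (8) is known, Steps 4–6 apply unchanged.

To prove (8), it suffices to show that $w(t,\cdot)$ is integrable near $0$. For then $\Phi(t,r)$ has a finite limit as $r\downarrow0$, and the bound $|\Phi|\le Krw$ from (7) forces this limit to be zero.

For mass, $V\ge-1$ gives $\Phi\ge0$, and integrability follows as in Step 3. For energy at $t=0$, it follows from (9) and the first sentence of the proof.

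It remains to treat the energy at a fixed $t\ne0$. Constants may now depend on $t$. Put
$$j=\rho u,\qquad \Pi=p+\rho u^2-\frac{rj}{\lambda t}.$$
By the Rankine–Hugoniot condition for momentum, $\Pi$ is continuous in $r$. Away from finitely many radii, the momentum law and homogeneity give
$$j_t+(\rho u^2+p)_r=-\frac{m\rho u^2}{r},\qquad \lambda tj_t+rj_r=(\kappa+1-\lambda)j.$$
Therefore
$$\Pi_r=-\frac{m\rho u^2}{r}-\frac{(\kappa+2-\lambda)\,j}{\lambda t}.$$

By (4), $|u|\le Kr$. So for $r\le1$ we have $|\Pi_r|\le K\rho$ and $E\le K(|\Pi|+\rho)$. The first bound gives
$$r^m|\Pi(t,r)|\le|\Pi(t,1)|+K\int_r^1\rho(t,s)\,s^m\,ds ,$$
which is bounded on $(0,1]$ because the mass is finite. The second bound then shows that $r^mE$ is integrable on $(0,1)$. $\blacksquare$

For example, consider the collapsing cavity flows described in [JT1, §§3–4], whose weak form is not verified there. Set $R=V=C=0$ inside the cavity. All the $w$ and $f$ vanish on both sides of the interface, so the jump conditions hold. Here $\kappa=-2(\lambda-1)/(\gamma-1)$. Theorem 2 therefore applies to any such flow with $V$ bounded and $V\ge-1$, provided $\lambda<1+\frac n2\big(1-\frac1\gamma\big)$.
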